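\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\M}{\texttt{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\strategyml}{\textsc{StrategyMaxLeaf}}

\begin{document}

\title{A short analysis of max-leaf pricing on social networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of pricing a product that spreads through a social
network by recommendation. Arthur, Motwani, Sharma and Xu showed that a
non-adaptive strategy, which charges only at the leaves of a spanning tree
with many leaves, earns a constant fraction of the optimal adaptive revenue.
Their proof rests on the Kleitman--West theorem and two successive extensions
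of it.

We prove the same theorem with one edge exchange in place of all three. A
spanning tree with the maximum number $\lambda$ of leaves splits into fewer
than $2\lambda$ paths. No other edge of the network touches the middle of
such a path, since it could be exchanged into the tree to gain a leaf. Each
path is therefore worth only a constant to any seller.
\end{abstract}

\section{Introduction}

When a product is sold by word of mouth, every customer is both a source of
revenue and a route to further customers. Asking her to pay puts the route at
risk, while a free copy keeps it open and earns nothing. A seller who knows
the social network has to decide which of the two roles each person should
play.

Arthur, Motwani, Sharma and Xu~\cite{AMSX09} proposed making this decision
with a spanning tree that has nearly as many leaves as possible. Their
strategy, \strategyml, gives the product to the internal nodes and charges a
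random set of leaves. It fixes all prices before the first sale. Even so,
their main theorem says that it earns an $\Omega(1/K)$ fraction of the revenue
of a seller who can react to every event. Here $K$ depends on how buyers
behave, and not on the network.

It is easy to see that the strategy earns a constant per leaf. The substance
of the theorem is the converse question: why can no seller earn more than a
constant per leaf?

\subsection{Our contributions}

We answer this question directly. The proof in~\cite{AMSX09} goes through an
intermediate quantity, the number of nodes that have degree at least three or
are adjacent to such a node. To compare it with the number of leaves, the
authors quote the Kleitman--West theorem~\cite{KW91} on graphs of minimum
degree three. They extend that theorem to all connected graphs by gadgets and
an induction with several cases, then build a second spanning tree, and
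finally average the two resulting bounds.

None of these steps is needed if the optimal revenue is counted along the
paths of the max-leaf tree itself. The graph theory that remains is a single
exchange (Lemma~\ref{lem:exchange}), together with the fact that a tree has
fewer branching nodes than leaves. We obtain the same $O(K)$ guarantee for the
same strategy, with explicit constants and for every seed set. The only result
we quote is the approximation ratio of the tree-finding routine that the
strategy calls. Section~\ref{sec:local} gives a variant that does not need
even this.

\subsection{Related work}

The algorithmic study of viral marketing goes back to Domingos and
Richardson~\cite{DR01} and Kempe, Kleinberg and Tardos~\cite{KKT03}.
Hartline, Mirrokni and Sundararajan~\cite{HMS08} studied
influence-and-exploit pricing for a seller who may approach buyers in any
order. The model, strategy and theorem considered here are all
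from~\cite{AMSX09}. We also keep that paper's lower bound on the revenue per
leaf (our Lemma~\ref{lem:lower}), and its idea of bounding the optimal revenue
one path at a time. We know of no other proof of the theorem.

The exchange is a known tool. Lu and Ravi~\cite{LR92} used edge exchanges to
approximate the max-leaf spanning tree, and Alon et al.~\cite{AFGKS09}
combined them with a decomposition into paths in directed graphs. The form we
need, which leaves out two nodes at each end of a path, appears in the work of
Chekuri and Chuzhoy on the grid-minor theorem~\cite{CC16}. Our contribution is
to observe that it replaces the whole combinatorial part of~\cite{AMSX09}.
Bankevich and Karpov~\cite{BK11} give a sharp extension of the Kleitman--West
bound to graphs with nodes of low degree. It could stand in for the first of
the two extensions above, but it is itself derived from~\cite{KW91} by a
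longer case analysis.

\section{The Formal Model}

We recall the setting of~\cite{AMSX09}. The network is a finite connected
undirected graph $G=(V,E)$. A node is \emph{active} if it owns the product.
At the start, the active nodes are those of a nonempty \emph{seed set} $S^0$;
we assume $S^0\ne V$, as otherwise there is nobody to sell to. In each step,
the nodes that have just become active (initially, the seeds) recommend the
product to their inactive neighbors. The seller offers a price to each node
that receives a new recommendation, and that node either buys or refuses. The
process stops after a step without a purchase.

An \emph{adaptive} strategy may base each price on the history so far. A
\emph{non-adaptive} one fixes a price for each node beforehand. As in the main
theorem of~\cite{AMSX09}, cashbacks to recommenders are set to zero.

\begin{problem}
Given $G$, $S^0$ and a model \M{} of buyer decisions, choose a strategy that
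maximizes the expected sum of the prices paid.
\end{problem}

We write $\OPT$ for the supremum of this revenue over all adaptive strategies.

\subsection{Buyer decisions}

The model \M{} specifies how likely a node of a given degree is to buy, in
terms of the recommendations and prices it has received. Different nodes use
independent private randomness. The conditions imposed in~\cite{AMSX09} are
the following.
\begin{enumerate}
\item The seller knows \M.
\item Prices lie in $[0,1]$.
\item An offer at price $0$ is always accepted.
\item On any line graph whose two endpoints are the seeds, no strategy has
  expected revenue above a constant $L$.
\item For some constants $f\in[0,1)$ and $c,q\in(0,1]$, a node whose price is
  $c$ buys with probability at least $q$ if more than a fraction $f$ of its
  neighbors recommend the product to it.
\end{enumerate}
The \emph{complexity} of \M{} is $K=\frac{L}{(1-f)cq}$. When stating bounds in
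terms of $K$, we take $L\ge1$. This normalization is implicit
in~\cite[Lemma~6]{AMSX09}, and an example in Section~\ref{sec:approx} shows
that it is necessary.

A \emph{corridor} is a path of non-seed nodes, each of which has degree two in
$G$. In~\cite{AMSX09}, Condition~4 is applied directly to corridors. A reader
who understands the condition in that way can skip the next lemma. We include
it because the two ends of a corridor may be reached at different times, or
not at all.

\begin{lemma}\label{lem:corridor}
Under any strategy, the expected revenue from a corridor is at most $L+1$.
\end{lemma}

\begin{proof}
Call an offer to a node of degree two \emph{one-sided} if only one neighbor
has recommended the product to it. This is necessarily the node's first offer.
Let $p(x)$ be the probability that a one-sided offer at price $x$ is accepted.
Charging $x$ everywhere on a line with two seeds and $2n$ inner nodes gives
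$2x\sum_{j=1}^n p(x)^j\le L$. Letting $n\to\infty$, we get
\[
  x\,p(x)\le \frac L2\,\bigl(1-p(x)\bigr).
\]
So, given any history, the expected payment for a one-sided offer is at most
$L/2$ times the probability that it is refused.

The product enters a corridor only at its ends, so the inactive nodes of the
corridor always form an interval. A node that refuses a one-sided offer blocks
its end of the interval until it is reached from the other side. Hence at most
two one-sided offers are refused, and all one-sided offers together earn at
most $L$ in expectation. Any other offer goes to the only remaining inactive
node of the corridor, which pays at most $1$.
\end{proof}

\section{Approximating the Optimal Revenue}\label{sec:approx}

Let $H$ be the graph obtained from $G$ by merging the seeds into one node $s$
and discarding loops and repeated edges. For a single seed, $H=G$. We use $H$
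only to choose a tree; all sales take place in $G$. A \emph{leaf} of a tree is
a node of degree one. The strategy \strategyml{} of~\cite{AMSX09} is as
follows.
\begin{itemize}
\item Compute a spanning tree $T$ of $H$ with the almost linear-time algorithm
  of Lu and Ravi~\cite{LR98}. On any connected graph, it returns a spanning
  tree with at least one third of the maximum possible number of
  leaves.\footnote{Any constant ratio will do. The $2$-approximations
  of~\cite{Solis98,LL23} improve the constants in Theorem~\ref{thm:main}
  proportionally.}
\item Set the price of each internal node of $T$ to $0$.
\item Independently for each leaf other than $s$, set the price to $c$ with
  probability $\frac{1-f}{2}$, and to $0$ otherwise.
\end{itemize}

We will bound both the revenue of this strategy and $\OPT$ in terms of leaves.
For the second bound we need only the following property, which every spanning
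tree with the maximum number of leaves has.

\begin{defn}
A spanning tree of $H$ is \emph{stable} if no spanning tree with more leaves
can be obtained from it by adding one edge and deleting another.
\end{defn}

\begin{lemma}\label{lem:exchange}
Let $R$ be a stable tree. Suppose that $v$, and every node within distance two
of $v$ in $R$, has degree two in $R$. Then every edge of $H$ at $v$ belongs to
$R$.
\end{lemma}

\begin{proof}
Suppose that $vw$ is an edge of $H$ outside $R$. The path in $R$ from $v$ to
$w$ begins $v,x,y$, where possibly $y=w$. Add $vw$ and delete $xy$. The result
is a spanning tree in which $x$ is a new leaf. The only leaf that can be lost
is $w$. But if $w$ was a leaf, then $y\ne w$, so $y$ is a second new leaf.
The number of leaves has increased, a contradiction.
\end{proof}

The lower bound on the revenue of the strategy is proved as
in~\cite[Lemma~5]{AMSX09}. It holds for any spanning tree $T$.

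\begin{lemma}\label{lem:lower}
\strategyml{} earns at least $\frac14(1-f)cq$ in expectation from each leaf
$v\ne s$ of $T$.
\end{lemma}

\begin{proof}
Let $X$ be the fraction of the neighbors of $v$ in $G$ whose price is $c$.
Since $E[X]\le\frac{1-f}{2}$, Markov's inequality gives $X<1-f$ with
probability at least $\frac12$. Independently, $v$ has price $c$ with
probability $\frac{1-f}{2}$.

Fix prices for which both events occur. Then more than a fraction $f$ of the
neighbors of $v$ are seeds or have price $0$. Each node with price $0$ is
reached from a seed through internal nodes of $T$, so it becomes active
whatever $v$ does. All these neighbors therefore recommend the product to $v$,
unless $v$ has already bought it. By Condition~5, $v$ buys with probability at
least $q$. Its expected payment is thus at least
$\frac12\cdot\frac{1-f}{2}\cdot qc$.
\end{proof}

For the upper bound, we cut a stable tree into paths.

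\begin{lemma}\label{lem:upper}
If $H$ has a stable tree $R$ with $\lambda$ leaves, then
$\OPT\le(2\lambda-2)(L+6)$.
\end{lemma}

\begin{proof}
Root $R$ at $s$, and mark $s$ and all nodes whose degree in $R$ is not two. A
tree with $\lambda$ leaves has at most $\lambda-2$ nodes of degree three or
more, so at most $2\lambda-2$ nodes other than $s$ are marked. For each of
these, take the path $v_0,v_1,\dots,v_k$ in $R$ that leads down to it from its
nearest marked proper ancestor $v_0$. The sets $\{v_1,\dots,v_k\}$ partition
$V\setminus S^0$.

Consider one such set. For $3\le i\le k-3$, Lemma~\ref{lem:exchange} shows
that the only neighbors of $v_i$ in $H$ are $v_{i-1}$ and $v_{i+1}$. Neither
of them is $s$, so the same is true in $G$. These nodes $v_i$, if there are
any, therefore form a corridor, and by Lemma~\ref{lem:corridor} they pay at
most $L+1$ in expectation. The set has at most five other nodes, and each pays
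at most $1$. So each of the at most $2\lambda-2$ sets contributes at most
$L+6$.
\end{proof}

Comparing the two bounds gives Theorem~1 of~\cite{AMSX09}.

\begin{theorem}\label{thm:main}
Let \M{} have complexity $K$. On every network and for every seed set,
\strategyml{} is $O(K)$-competitive with the optimal adaptive strategy. More
precisely, its expected revenue $A$ satisfies
\[
  \OPT\;\le\;\frac{48(L+6)}{(1-f)cq}\,A\;\le\;336\,K A .
\]
\end{theorem}

\begin{proof}
Let $\lambda$ be the maximum number of leaves in a spanning tree of $H$. A
tree attaining it is stable, so $\OPT\le2\lambda(L+6)$ by
Lemma~\ref{lem:upper}. The tree $T$ has at least $\max(\lambda/3,2)$ leaves,
and hence at least $\lambda/6$ leaves other than $s$. By
Lemma~\ref{lem:lower}, $A\ge\lambda(1-f)cq/24$. This proves the first
inequality, and the second follows from $L+6\le7L$.
\end{proof}

Some outcome of the strategy's coin flips is a fixed list of prices with
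expected revenue at least $A$. We therefore also recover the bound on the
adaptivity gap from~\cite{AMSX09}.

\begin{corollary}
The optimal adaptive revenue is at most $O(K)$ times the optimal non-adaptive
revenue.
\end{corollary}

Only the second inequality of Theorem~\ref{thm:main} uses $L\ge1$. To see that
some such normalization is needed, let $n\ge4$ be even, and suppose that each
recommendation at a positive price is accepted independently with probability
$p=2/n$. A line yields at most $2p/(1-p)\le4p$. Taking $L=4p$, $f=0$, $c=1$
and $q=p$ would give $K=4$. Now let $G$ be a clique on $n$ nodes, one of them
the seed, with a pendant node attached to each. The leaves of any spanning
tree are the $n$ pendant nodes, so \strategyml{} earns $np/2=1$. Charging full
price to $n/2$ non-seed nodes of the clique, and nothing to anyone else, earns
at least $(1-1/e)n/2$.

\section{Local Search}\label{sec:local}

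Since Lemma~\ref{lem:upper} asks only for stability, the seller can also find
her tree by the local search of~\cite{LR92}. She starts from any spanning tree
of $H$, and exchanges one edge for another as long as this gains a leaf. After
fewer than $|V|$ exchanges, each found in polynomial time, the tree is stable.
If it has $\lambda$ leaves, then at least $\lambda-1$ of them differ from $s$.
Applying Lemmas~\ref{lem:lower} and~\ref{lem:upper} to this same tree gives a
competitive ratio of at most
\[
  \frac{(2\lambda-2)(L+6)}{(\lambda-1)(1-f)cq/4}
  =\frac{8(L+6)}{(1-f)cq}\le56K .
\]
This variant is slower, but its analysis quotes no outside result.

\section{Conclusions}

The tree that tells the seller where to charge also shows that she cannot do
much better. A stable tree has fewer than two paths per leaf, and each path is
a corridor apart from a few nodes at its ends. Every non-seed leaf brings
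\strategyml{} an expected revenue of $\Omega((1-f)cq)$, and every path brings
any seller $O(L)$. The ratio of these two quantities is the complexity $K$.

\section{Open Questions}

Our argument does not determine how fast the worst-case adaptivity gap must
grow with $K$. It also relies on friendships being symmetric, because an
exchange can reverse the direction in which the product crosses a tree edge.
Strongly connected digraphs on $n$ nodes with minimum in-degree three may have
only $O(\sqrt n)$ leaves in every spanning out-tree~\cite{AFGKS09}. It would
be interesting to know what should replace the number of leaves when
recommendations travel along directed edges.

\end{document}
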